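\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{constr}[equation]{Construction}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Multisecant divisors on general scrolls of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

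\begin{abstract}
We consider the Hilbert schemes of divisors on a very general scroll $\Pp(E)$ over a curve of genus $g$, where $E$ has any rank and any degree. For $g\ge50$ they are all smooth of the expected dimension, and irreducible if this is positive. For $g\ge2$ the same holds whenever the expected dimension is not $g-1$. On ruled surfaces of genus $g\ge 2$, of odd as well as even degree, we prove the Gieseker--Petri theorem in all multisecant classes.
\end{abstract}

\maketitle

\section{Introduction}

A divisor on a scroll $X=\Pp(E)$ over a curve, cutting a hypersurface of degree $n$ on the general fibre, is the same thing as an invertible subsheaf of $\Sym^nE$. Calabri, Ciliberto, Flamini and Miranda treat the case $n=1$ on a general surface scroll in \cite[Theorem 6.9]{CCFM}, making a result of Ghione \cite{Gh} effective. Here we extend their theorem to all $n$, and to bundles $E$ of any rank $r\ge2$ and any degree $d$.

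Our main result is Theorem \ref{thm:main}. Let $X$ be very general of genus $g\ge50$. Then, in every numerical class with $n\ge 1$, the Hilbert scheme $\Div_X^{n,e}$ of divisors is
\begin{enumerate}[(i)]
\item of the expected dimension $\rho$, and empty if $\rho<0$;
\item smooth;
\item irreducible, if $\rho>0$.
\end{enumerate}
The bound on $g$ is independent of $r$, $d$ and $n$. It drops to $g\ge2$ if $\rho\ne g-1$, if $r=2$, or if $r\mid d$. We do not settle the remaining classes in genus less than $50$ (cf.\ Remark \ref{rem:open}).

The closest published results known to us concern $n=1$, in any rank. For the Hilbert schemes see \cite{Ox,PR}, and for the Brill--Noether and Petri theorems see \cite{CCFM2,Te,HHN}. They use the generality of $E$, whereas $\Sym^nE$ is a very special bundle of large rank. Friedman and Morgan \cite[Introduction]{FM} pointed out that for $n\ge2$ even (i) was not known on a general ruled surface. The difficulty lies mostly in the case $r\nmid d$. Then $E$ cannot be specialized to a sum of line bundles of equal degree, and the statement is false in genus one.

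Sections \ref{S:not} and \ref{S:deg} set up the notation and the degenerations. In \S\,\ref{S:surf} we prove a stronger statement for ruled surfaces: all schemes of linear series are smooth of the expected dimension. The chains of elliptic curves used there go back to Eisenbud--Harris \cite{EH} and Welters \cite{We}, and our gluing condition is a weighted, higher rank version of Pflueger's coupled Petri condition \cite{Pf}. The main work is to find the ends of the chain when $d$ is odd.

In \S\,\ref{S:theta} we bound, independently of $r$, $d$ and $n$, the number of sections along the theta divisor of $\Sym^nE$ in genus nine. The proof uses the topology of the moduli space of bundles. In \S\,\ref{S:main} we show that each elliptic tail added to the curve imposes a condition on the obstructions, and we deduce the main theorem. Finally, in \S\,\ref{S:enum} we extend two enumerative results of \cite{CCFM}.

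\section{Notation and preliminaries}\label{S:not}

We work over $\C$. A variety of negative dimension is empty. Let $E$ be a bundle of rank $r\ge2$ and degree $d$ on a smooth projective curve $C$ of genus $g$, and let $\pi:X=\Pp(E)\to C$. The pairs $(C,E)$ form a smooth irreducible stack, to which the words \emph{general} and \emph{very general} refer. Only $d$ modulo $r$ matters.

Fix $n\ge1$. Let $V$ be the space of forms of degree $n$ in $x_1,\dots,x_r$. It is an irreducible $\mathfrak{gl}_r$-module, and its monomials $x^\mu$ are orthogonal for the $U(r)$-invariant hermitian form. For $L\in\Pic^e(C)$ put
\[
N=\dim V,\qquad \V=\Sym^nE,\qquad \chi=\chi(\V\otimes L)=N(nd/r+e+1-g).
\]
Sections of $\V\otimes L$ are denoted by $s$, and sections of $K_C\otimes(\V\otimes L)^\vee$ by $\sigma$. The contraction $\langle s,\sigma\rangle$ defines the \emph{Petri map}
\begin{equation}\label{eq:petri}
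H^0(\V\otimes L)\otimes H^0(K_C\otimes(\V\otimes L)^\vee)\to H^0(K_C).
\end{equation}

\begin{definition}
For $k\ge0$, let $G^k$ be the scheme of $k$-dimensional linear series in the systems $|\Oc_X(n)\otimes\pi^*L|$, with $L\in\Pic^e(C)$. Its \emph{expected dimension} is $\rho_k=g-(k+1)(k+1-\chi)$. We write $\Div_X^{n,e}=G^0$ and $\rho=\rho_0=\chi+g-1$.
\end{definition}

Let $D$ be a reduced divisor of large degree on $C$. The maps $H^0(\V\otimes L(D))\to H^0(\V\otimes L(D)|_D)$ form a map of bundles $\mathcal A\to\mathcal B$ on $\Pic^e(C)$. Then $G^k$ is the zero scheme of the induced section on the Grassmann bundle of $(k+1)$-planes in $\mathcal A$. As in \cite[Ch.\ IV]{ACGH}, these sections are transverse to zero for all $k$ if and only if \eqref{eq:petri} is injective for all $L\in \Pic^e(C)$. In particular this is an open condition on $(C,E)$.

\begin{lemma}[cf.\ \cite{Gh2,FL}]\label{lem:FL}
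For any $(C,E)$, the scheme $G^k$ is not empty if $\rho_k\ge0$, and it is connected if $\rho_k>0$.
\end{lemma}
\begin{proof}
The fibres of $G^k\to\Pic^e(C)$ are Grassmannians. The image is $\Pic^e(C)$ if $k<\chi$, and otherwise a degeneracy locus of expected dimension $\rho_k$. With a normalized Poincar\'e bundle, $\mathcal B$ is a sum of numerically trivial line bundles. Embedding $\V(D)$ in a sum of line bundles of large degree, we see that $\mathcal A^\vee$ is a quotient of a sum of dual Picard bundles, which are ample. So $\mathcal A^\vee\otimes\mathcal B$ is ample. By \cite{FL}, a degeneracy locus of $\mathcal A\to\mathcal B$ is then non-empty (resp.\ connected) if its expected dimension is non-negative (resp.\ positive).
\end{proof}

Let $\mathcal D$ be the Atiyah algebra of $(E,L)$. It acts on $\V\otimes L$ by operators which are generated, in local frames, by $d/dt$ and $\mathfrak{gl}_r$. These include the scalars.

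\begin{definition}
An \emph{obstructed pair} consists of non-zero sections $s,\sigma$, for some $L\in\Pic^e(C)$, with $\langle Ds,\sigma\rangle=0$ for all local sections $D$ of $\mathcal D$. By the Leibniz rule, this condition is symmetric in $s$ and $\sigma$.
\end{definition}

\begin{lemma}\label{lem:sard}
If some $(C,E)$ has no obstructed pair, then $\Div_X^{n,e}$ is smooth of dimension $\rho$ for general $(C,E)$.
\end{lemma}
\begin{proof}
The first order deformations of $(C,E,L)$ form $H^1(\mathcal D)$. So the equations of the universal $G^0$ are transverse at $s$ if the map $H^1(\mathcal D)\to H^1(\V\otimes L)$ induced by $D\mapsto Ds$ is onto. By Serre duality, this means that $s$ is in no obstructed pair. By properness, transversality holds over a neighbourhood of $(C,E)$. Now apply generic smoothness.
\end{proof}

We recall some facts on an elliptic curve $\C/\Lambda$, with Weierstrass functions $\sigma_\Lambda,\zeta,\wp$. Let $\eta:\C\to\C$ be the $\R$-linear extension of the quasi-period map of $\zeta$. Let $P_z$ be the flat unitary line bundle with multipliers $\exp(\eta(\omega)z-\eta(z)\omega)$, $\omega\in\Lambda$. For $z\notin\Lambda$ it has the section
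\begin{equation}\label{eq:zeta}
\varphi_z(t)=\frac{\sigma_\Lambda(t+z)}{\sigma_\Lambda(t)\sigma_\Lambda(z)}e^{-\eta(z)t}=\frac1t+\zeta(z)-\eta(z)+O(t),
\end{equation}
and $\varphi_z\varphi_{-z}=\wp(t)-\wp(z)$. A stable bundle of rank $r'$ is projectively flat. Its monodromy is generated by a cyclic permutation of a basis and by the diagonal matrix of the $r'$-th roots of unity.

For $\W$ of rank $N$ and degree $0$, put $\Theta(\W)=\{z\in\C/\Lambda: h^0(\W\otimes P_z)>0\}$. We call $\W$ \emph{separated} if it is a sum of distinct line bundles of degree $0$. By Atiyah's classification \cite{At}, this holds as soon as $\Theta(\W)$ is finite and has at least $N$ points. In this case, at each $z\in\Theta(\W)$, the sections $s,\sigma$ are unique up to scalars and $\langle s,\sigma\rangle\ne0$.

\section{Preliminary results on degenerations}\label{S:deg}

\begin{constr}\label{con:plumb}
A \emph{piece} is a pair $(C_i,E_i)$ with some marked points. Around these we fix disjoint coordinate discs $|t|<2$, frames $x_1,\dots,x_r$ of $E_i$, and real \emph{weights} $w_1,\dots,w_r$. The monomial $t^jx^\mu$ has weight $j+\sum\mu_aw_a$, and the dual monomial $t^{-j}(x^\mu)^\vee dt/t$ has the opposite weight. For a meromorphic section $s$ or $\sigma$, let $\nu$ be the least weight occurring in its Laurent expansion.

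Take a tree of pieces, whose marked points are matched in pairs with opposite weights. For small $\ep>0$, remove the discs $|t|\le\ep/2$ and glue by
\[
tt'=\ep,\qquad x_a=\ep^{w_a}x'_a.
\]
We get a pair $(C_\ep,E_\ep)$, whose genus and degree are the sums of those of the pieces. Up to sign, a monomial of weight $w$ is glued to $\ep^w$ times a monomial of weight $-w$.

Fix line bundles $L_i^0$ on the $C_i$, of total degree $e$ and trivialized on the discs. Any $L_\ep\in\Pic^e(C_\ep)$ is obtained by gluing them and twisting by a unitary character of $H_1(C_\ep,\Z)=\bigoplus H_1(C_i,\Z)$.
\end{constr}

We let $\ep\to0$ along a sequence, and pass to subsequences freely. Thus the characters converge, and $L_\ep$ has a limit $L_i$ on each $C_i$. Let $\|\cdot\|_i$ be the $L^2$ norm on the complement in $C_i$ of the discs $|t|\le1/2$. The next lemma is an analytic form of the basic fact on limit linear series.

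\begin{lemma}\label{lem:limit}
Let $s_\ep\ne0$ be sections of $\V_\ep\otimes L_\ep$. Along a subsequence, $s_\ep/\|s_\ep\|_i$ converges, away from the marked points, to a meromorphic section $s_i\ne0$ of $\V_i\otimes L_i$. At matched points $\nu(s_i)+\nu(s_j)\ge0$. If equality holds, the parts of least weight of $s_i$ and $s_j$ correspond up to a scalar. The same is true for sections $\sigma_\ep$.
\end{lemma}
\begin{proof}
Consider the point of $C_i$ where $C_j$ is attached. By Cauchy's formula on $|t|=1$ and on $|t'|=1$, the coefficient in $s_\ep$ of a monomial of weight $w$ is bounded by a constant times
\begin{equation}\label{eq:cauchy}
\min\{\|s_\ep\|_i,\ \ep^{-w}\|s_\ep\|_j\}.
\end{equation}
Call $i$ \emph{good} if $\max_j\|s_\ep\|_j\le\ep^{-M}\|s_\ep\|_i$ for some $M$. For such an $i$, \eqref{eq:cauchy} shows that $s_\ep/\|s_\ep\|_i$ is locally bounded away from the marked points. Any limit $s_i$ has norm one and no term of weight less than $-M$.

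Applying \eqref{eq:cauchy} to a leading term of $s_i$ gives $\|s_\ep\|_j\ge c\,\ep^{\nu(s_i)}\|s_\ep\|_i$, with $c>0$. So the neighbours of $i$ are good. An index of maximal norm is good, hence all are. The last inequality and the symmetric one give $\nu(s_i)+\nu(s_j)\ge0$. In case of equality they show that $\ep^{\nu(s_i)}\|s_\ep\|_i/\|s_\ep\|_j$ has a finite non-zero limit, which is the required scalar.
\end{proof}

\begin{constr}\label{con:comb}
Let $H\in\mathfrak{sl}_r$ have eigenvalues $h_1,\dots,h_r$. Assume that its eigenvalues $\lambda_\mu=\sum\mu_ah_a$ on $V$ are distinct modulo $\Lambda$. The \emph{tail} $(\Lambda,H)$ is the piece $(\C/\Lambda,\bigoplus P_{h_a})$, marked at $0$, with a flat frame in which the summands are the eigenlines of $H$.

A \emph{comb} consists of a \emph{backbone} $(C_0,E_0)$ with tails $C_i$ attached at points $p_i$, all weights being zero. We take $L_i^0$ trivial on the tails, so that $L_i=P_{z_i}$. We regard $s_0$ and $\sigma_0$ as meromorphic sections of
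\[
\W=\V_0\otimes L_0\big(-\textstyle\sum p_i\big)\quad\text{and}\quad K_{C_0}\otimes\W^\vee.
\]
Note that $\chi(\W)=\chi$.
\end{constr}

\begin{remark}\label{rem:comb}
On a comb, Lemma \ref{lem:limit} reads $\ord_{p_i}s_0+\ord_0s_i\ge-1$. There are two cases.
\begin{enumerate}[(a)]
\item $s_i$ has a pole. Then $s_0$ is regular at $p_i$. If $s_0(p_i)\neq0$, the pole is simple, with residue proportional to $s_0(p_i)$.
\item $s_i$ has no pole. Then $z_i+\lambda_\mu\in\Lambda$ for a unique $\mu$, and $s_i$ is the corresponding constant eigenvector $v$ of $H$. The section $s_0$ has at most a simple pole at $p_i$, with residue in $\C v$.
\end{enumerate}
The same holds for $\sigma$. One linear condition on $s_\ep$ excludes case (b), namely the vanishing of the $v$-component of its constant Laurent coefficient on the tail.
\end{remark}

\section{Linear series on ruled surfaces}\label{S:surf}

\begin{theorem}\label{thm:petri}
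Let $r=2$, $g\ge2$, and let $d$ be arbitrary. For very general $(C,E)$, the map \eqref{eq:petri} is injective for all $n$ and $L$. Hence every $G^k$ is smooth of dimension $\rho_k$, and irreducible if $\rho_k>0$.
\end{theorem}

In this section pieces have one or two marked points, with weights $(0,\pm w)$ and $w>0$ irrational. Thus distinct monomials have distinct weights.

\begin{definition}
Let $s,\sigma$ be non-zero meromorphic sections on a piece, regular away from the marked points. The pair $(s,\sigma)$ is \emph{positive} if $\nu(s)+\nu(\sigma)>0$ at each marked point. The piece is \emph{Petri} if, for every $L$, contraction is injective on the span of the tensors $s\otimes\sigma$ given by positive pairs.
\end{definition}

This property is unchanged if we permute a frame or add a constant to its weights. So the sign of $w$ is immaterial when we match Petri pieces.

\begin{proposition}\label{prop:glue}
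For a chain of Petri pieces, a fixed $e$ and small $\ep$, the map \eqref{eq:petri} on $(C_\ep,E_\ep)$ is injective for all $L\in\Pic^e(C_\ep)$.
\end{proposition}
\begin{proof}
Suppose there are elements $\phi_\ep\ne0$ in the kernels, with $\ep\to0$. The spaces of sections have bounded dimension. Otherwise Lemma \ref{lem:limit} would give a non-zero limit vanishing to infinite order at a point. Choose $i$ for which the tensor norm $\|\phi_\ep\|_i$ is maximal, and normalize this norm to one. Apply Lemma \ref{lem:limit} to bases which are orthonormal for $\|\cdot\|_i$. We find that $\phi_\ep$ tends to a tensor $\phi\ne0$ of meromorphic sections on $C_i$, whose contraction is zero.

At a marked point of $C_i$, let $\phi_{ab}$ be the coefficient of the monomial of weight $a$ times the dual monomial of weight $-b$. As in \eqref{eq:cauchy}, maximality bounds the same coefficient of $\phi_\ep$ by $c\,\ep^{b-a}$. So $\phi_{ab}=0$ for $a<b$. The circle $|t|=1$ separates $C_\ep$, so every $\langle s_\ep,\sigma_\ep\rangle$ has zero integral on it. In the limit, the triangular matrix $(\phi_{ab})$ therefore has square zero. Hence $\phi_{aa}=0$, and all terms of $\phi$ have positive total weight.

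A finite dimensional space with two flags has a basis adapted to both. So we may write $\phi=\sum c_{\alpha\beta}s_\alpha\otimes\sigma_\beta$, where at each marked point the $\nu(s_\alpha)$ are distinct and so are the $\nu(\sigma_\beta)$. Leading terms cannot cancel, so $(s_\alpha,\sigma_\beta)$ is positive whenever $c_{\alpha\beta}\ne0$. This contradicts the Petri property of $C_i$.
\end{proof}

A \emph{lattice} is a bundle $\W$ of sections of $\V$ defined by one condition $\nu\ge c$ at each marked point. A pair is positive exactly when $s\in H^0(\W\otimes L)$ and $\sigma\in H^1(\W\otimes L)^\vee$ for some lattice $\W$. Twisting by a marked point, we may fix $\deg L$ as we like.

If $nw<1$, the trivial bundle on $\Pp^1$ with one marked point is Petri. Indeed its lattices are balanced, so there is no positive pair. We call this piece the \emph{cap}.

\begin{lemma}\label{lem:middle}
There is a Petri piece of genus $1$ and degree $0$ with two marked points, of weights $(0,w)$ and $(0,-w)$.
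\end{lemma}
\begin{proof}
Take a tail for which $H$ has a general unitary eigenbasis. Since $V$ is irreducible, the unit eigenvectors $v_\mu\in V$ have non-zero coordinates $v_{\mu,b}$ with respect to all the normalized monomials. Mark $0$ and a nearby point $c$, using the same flat frame.

The vectors $(\lceil\gamma-bw\rceil)_{0\le b\le n}$, for $\gamma\in\R$, form an increasing chain $m(a)$, indexed by the sum $a\in\Z$ of their entries. The lattices are the bundles $\W_{a,a'}$ whose $b$-th coordinate has order at least $m_b(a)$ at $0$ and at least $-m_b(a')$ at $c$.

Put $M_a=\operatorname{diag}m(a)$. Then $\W_{a,a}$ is the deformation of $\V$ with transition matrix $(1-c/t)^{-M_a}$. Its Kodaira--Spencer class at $c=0$ is $M_a/t$. As $\V$ is separated, its $\mu$-th summand moves in $\Pic^0$ with velocity $\sum_bm_b(a)|v_{\mu,b}|^2$ times the class of $1/t$. This number is strictly increasing in $a$. Hence, for $a\ne a'$, the bundle $\W_{a,a}\oplus\W_{a',a'}$ is separated for small $c\ne0$, and so for $c$ outside a discrete set. Choose $c$ outside all these sets.

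If $a>a'$, then $\W_{a,a'}$ lies in both $\W_{a,a}$ and $\W_{a',a'}$, so $h^0(\W_{a,a'}\otimes P_z)=0$ for all $z$. Dually, $h^1=0$ if $a<a'$. Thus for each $z$ there is at most one positive pair up to scalars, and its contraction is not zero.
\end{proof}

Now consider an elliptic piece with one marked point. Let $\W^-\subset\W\subset\W^+$ be consecutive lattices, twisted so that $\deg\W=0$. The piece is Petri if
\begin{equation}\label{eq:end}
\W\text{ is separated, and }h^0(\W^-\otimes P_z)=h^1(\W^+\otimes P_z)=0\text{ for all }z.
\end{equation}
The vanishings need only be checked for $z\in\Theta(\W)$.

We use a projectively flat frame to identify $V$ with the polynomials in $u$ of degree at most $n$. We give $(u-u_0)^b$ the weight $bw$, and let $F^j\subset V$ consist of the multiples of $(u-u_0)^j$. If $E$ is stable of degree $1$, the monodromy acts up to scalars by
\[
(\gamma_1f)(u)=f(-u),\qquad(\gamma_2f)(u)=u^nf(1/u).
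\]

\begin{remark}\label{rem:newton}
Let $f=\sum_{j=0}^m c_j(u)y^j$ be a polynomial such that the differences $\ord_0c_j-\ord_0c_{j-1}$ are non-zero and strictly increasing. By the Newton polygon, its $m$ roots $y(u)$ have distinct non-zero orders at $u=0$. So for small $u\ne0$ they are simple, and $\partial_uf\ne0$ at each of them.
\end{remark}

\begin{lemma}\label{lem:odd}
If $n$ is odd and $nw<1$, a stable bundle of degree $1$ gives a Petri piece for general $u_0$.
\end{lemma}
\begin{proof}
Put $m=N/2$. Under the quaternion group, $V$ is a sum of $m$ standard representations. So $\V=E\otimes\C^m$ up to a twist. The unique section of $E\otimes P_z$ spans a line $y(z)$ in the fibre at $0$. The map $z\mapsto y(z)\in\Pp^1$ is onto, because every elementary transform of $E$ of degree $0$ has a twist with a section. Thus it has degree at least two. In a suitable coordinate $y$, the values at $0$ of the sections of $\V\otimes P_z$ form the space
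\[
W_y=\langle u^b+y\,u^{n-b}:\ b\text{ even}\rangle .
\]
The lattices $\W^-,\W,\W^+$ consist of the sections with value in $F^{m+1},F^m,F^{m-1}$.

The Wronskian of $W_y$ is a power of $u$ times $\sum_Ic_I\,y^{|I|}u^{\sum_{b\in I}(n-2b)}$. Here $I$ runs over the sets of even exponents, and $c_I$ is a non-zero Vandermonde determinant. By Remark \ref{rem:newton}, for general $u_0$ it has $m$ simple roots $y$, all moving with $u_0$. So they are not branch points of $y(z)$, and $\W$ is separated. At each root, $u_0$ is a simple zero of the Wronskian, so $W_y$ has vanishing sequence $0,\dots,m-2,m$. This gives \eqref{eq:end}.
\end{proof}

Let now $n$ be even. Put $k=\lfloor n/4\rfloor$ and take $w$ slightly smaller than $1/(n-2k)$. Since $3k<n$, the monomials $t^{-1}(u-u_0)^{n-k}$ and $(u-u_0)^k$ have consecutive weights, and near $0$
\[
\W=t^{-1}F^{n-k+1}\oplus F^k\oplus tV[[t]],\qquad
\W^-=t^{-1}F^{n-k+1}\oplus F^{k+1}\oplus tV[[t]].
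\]
One obtains $\W^+$ from $\W$ by replacing $F^{n-k+1}$ with $F^{n-k}$. For the invariant bilinear form on $V$ we have $(F^j)^\perp=F^{n+1-j}$. Hence $\W^+$ is dual to $\W^-$ up to a twist, and we may ignore it in \eqref{eq:end}.

For an endomorphism $A$ of $V$, let $\tau_k(A)$ be the determinant of the induced map $F^{n-k+1}\to V/F^k$. Suppose $z\notin\Theta(\V)$, and let $A$ send the residue of a section of $\V\otimes P_z$ with a simple pole to its constant term. Then $z\in\Theta(\W)$ if and only if $\tau_k(A)=0$, and $H^0(\W^-\otimes P_z)$ is the kernel of $F^{n-k+1}\to V/F^{k+1}$. These conditions do not change if we rescale $A$, or add to it multiples of $1$ and $u\partial_u$.

\begin{lemma}\label{lem:even1}
For $n$ even and $w$ as above, a stable bundle of degree $1$ gives a Petri piece for suitable $u_0$ and $\Lambda$.
\end{lemma}
\begin{proof}
Up to a twist, $\V=\bigoplus V_\omega\otimes P_\omega$, where $\omega$ runs over the four points with $2\omega=0$. The $V_\omega$ are the joint eigenspaces of $\gamma_1,\gamma_2$, with projections $\Pi_\omega$. Each is spanned by the $f_b=u^b\pm u^{n-b}$ with a fixed sign and a fixed parity of $b$. So $N-4k$ of them have dimension $k+1$, and the others have dimension $k$. For general $u_0$, each of the former gives a constant section of $\W\otimes P_\omega$ which is not in $\W^-\otimes P_\omega$. This settles the case $k=0$. For $k>0$ it suffices to show that $\Theta(\W)$ is finite and has $4k$ further points, at which $\W^-$ has no sections.

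Consider the projective plane of the operators $A=\sum y_\omega\Pi_\omega$ modulo the identity. Let $K(u,v)$ be the result of applying $A$ to $(u-v)^n$. It is symmetric, being a combination of $(u\pm v)^n$ and $(1\pm uv)^n$. Put $K_{ij}=\partial_u^i\partial_v^jK(u_0,u_0)$. Then $\tau=\det(K_{ij})_{0\le i,j<k}$ represents $\tau_k(A)$, and $\tau=0$ is a plane curve of degree $k$.

For $A=\Pi_\omega$ we have $K=\pm\sum c_bf_b(u)f_b(v)$ with $c_b>0$. So $\pm\tau$ is a positive combination of squares of Wronskians, which is not zero for general real $u_0$. Thus the curve avoids the four points $\Pi_\omega$.

On the line $A=y\gamma_1+\gamma_2$ we have $K=y(u+v)^n+(1-uv)^n$. The first summand gives the entries $y\,n!\,(2u_0)^{n-i-j}/(n-i-j)!$. The second gives a matrix which is diagonal and invertible at $u_0=0$. So the lowest term in $u_0$ of the coefficient of $y^l$ in $\tau$ comes from the minor of the first matrix on the last $l$ rows and columns. This minor reduces to a Vandermonde determinant, and its order is $l(n-2k+l+1)$. By Remark \ref{rem:newton}, for small $u_0\ne0$ the curve meets the line in $k$ distinct points, at which $\partial\tau/\partial u_0\ne0$. Hence the curve is reduced, and $\partial\tau/\partial u_0$ vanishes at only finitely many of its points.

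Let $2z\ne0$. By \eqref{eq:zeta} and the addition formula, the operator attached to $z$ is the point
\[
\sum_{\omega\neq0}\Pi_\omega/(\wp(z)-\wp(\omega))
\]
of our plane. It describes a conic through the four $\Pi_\omega$, twice. For general $\Lambda$ this is a general conic of the pencil through these points. By Bertini's theorem it meets our curve in $2k$ distinct points, at which $\partial\tau/\partial u_0\ne0$. This gives $4k$ points of $\Theta(\W)$.

If $\W^-$ had a section at one of them, there would be a vector $c\ne0$ with $\sum_{j<k}K_{ij}c_j=0$ for all $i\le k$. The adjugate of the symmetric matrix $(K_{ij})_{i,j<k}$ would be a multiple of $(c_ic_j)$. Then $\partial\tau/\partial u_0$ would be a multiple of $\sum_{i,j<k} c_ic_jK_{i+1,j}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:even0}
For $n$ even and $w$ as above, the bundle $\Oc\oplus P_h$ with $u_0=1$ gives a Petri piece for suitable $h$ and $\Lambda$.
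\end{lemma}
\begin{proof}
Write the curve as $\C^*/\kappa^{\Z}$, and put $y=e^{2\pi iz}$, $q=e^{2\pi ih}$. Up to a factor and an affine function of $z$, the function $\zeta(z)$ equals
\[
\psi(y)=\frac1{1-y}+\sum_{j\ge1}\Big(\frac{\kappa^jy}{1-\kappa^jy}-\frac{\kappa^j}{y-\kappa^j}\Big).
\]
So we may take $Au^b=\psi(yq^b)u^b$. The graph $\Gamma(y)\subset V\oplus V$ of $A$ extends holomorphically across the poles. For every $y$, the sections of $\W$ and $\W^-$ are given by its intersections with $F^{n-k+1}\oplus F^k$ and $F^{n-k+1}\oplus F^{k+1}$. The first intersection is non-zero along a hyperplane section of the Grassmannian.

We will find $N$ isolated zeros at which the second intersection vanishes, in two limits for $\kappa\to0$, with $q$ large and fixed. Such zeros persist under small perturbations, by Hurwitz's theorem.

(a) For fixed $y$ we have $\psi(y)\to1/(1-y)$. Put $y=cq^{-l}$, with $k\le l\le n-k$, and let $q\to\infty$. The operator tends to $1$ on $u^b$ for $b<l$, to $a=1/(1-c)$ on $u^l$, and to $0$ on $u^b$ for $b>l$. As $a$ varies in $\Pp^1$, its graph describes a line in the Grassmannian, which meets the hyperplane section. We claim that the first intersection is zero for $a=0,1$, and that the second is zero for all $a$.

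A pair $(f,f_1)$ in one of these intersections satisfies
\[
f\in F^{n-k+1},\qquad \deg f_1\le\alpha,\qquad \ord_0(f-f_1)\ge\beta,\qquad f_1\in F^\gamma,
\]
where $(\alpha,\beta,\gamma)$ is $(l-1,l,k)$, $(l,l+1,k)$ or $(l,l,k+1)$. The Wronskian of $f,f_1$ has degree at most $\alpha+n-1$. It has at least $(\beta-1)+(\gamma+n-k)=\alpha+n$ zeros, so $f$ and $f_1$ are dependent. If $f_1\ne 0$ and $f\ne0$, then $\deg f\le n-k$, which is impossible. If $f_1=0$, then $f$ has more than $n$ zeros. If $f=0$, then $f_1$ has more than $\alpha$ zeros. So $f=f_1=0$, as claimed.

Hence each $l$ gives a zero with $c\in\C^*$. For large $q$ we get $n-2k+1$ distinct zeros.

(b) We have $\kappa^{-1/2}(\psi(\kappa^{1/2}y)-1)\to y-1/y$. In this limit $A$ is, up to a scalar, diagonal with entries $a_b=y^2q^b-q^{-b}$. Use the basis $(u\partial_u)^j(1-u)^n$ of $F^{n-k+1}$ and the coordinates $(u\partial_u)^if(1)$ on $V/F^k$, with $i,j<k$. The Cauchy--Binet formula gives
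\[
\tau_k(A)=\sum_{|I|=k}\Delta(I)^2\prod_{b\in I}(-1)^b\binom nb a_b ,
\]
where $\Delta(I)\ne 0$ is the Vandermonde determinant of $I\subset\{0,\dots,n\}$.

For $1\le j\le k$ put $b_-=j-1$, $b_+=n-k+j$ and $y^2=cq^{-b_--b_+}$, and let $q\to\infty$. Then $a_{b_-}\sim-q^{-b_-}$ and $a_{b_+}\sim cq^{-b_-}$. The $k-1$ entries with $b\notin[b_-,b_+]$ are of larger order, and the remaining ones of smaller order. So two terms dominate in $\tau_k$, which has a zero $c\in\C^*$ in the limit. A single term dominates in $\tau_{k+1}$, which is therefore not zero there. This forces the second intersection to vanish. For large $q$ we get $2k$ distinct values of $y$.

For small $\kappa$, the zeros from (a) and (b) are $N$ distinct points of $\C^*/\kappa^\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
Fix $n$ and $e$. We form a chain of genus $g$, with inner pieces as in Lemma \ref{lem:middle}. If $d$ is even, the ends are two caps. If $d$ and $n$ are odd, they are a cap and the piece of Lemma \ref{lem:odd}. If $d$ is odd and $n$ is even, they are the pieces of Lemmas \ref{lem:even1} and \ref{lem:even0}. Proposition \ref{prop:glue} gives injectivity for one pair $(C,E)$, hence for a general one. There are countably many $(n,e)$. The rest follows from Lemma \ref{lem:FL}.
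\end{proof}

\section{Results on theta divisors of symmetric powers}\label{S:theta}

\begin{theorem}\label{thm:twelve}
Let $r\ge3$, $g=9$ and $\chi=0$. For general $(C,E)$ one has $h^0(\V\otimes L)\le12$ for all $L\in\Pic^e(C)$.
\end{theorem}
\begin{proof}
Let $S$ be the smooth irreducible variety of pairs $(C,\delta)$, with $C$ a tricanonical curve of genus $9$ and $\delta\in\Pic^d(C)$. Its monodromy on $H^1(C,\Z)$ is the full symplectic group. Let $\mathcal J\to S$ have fibres $J=\Pic^e(C)$, and let $\mathcal M\to S$ have as fibres the spaces $M$ of stable bundles with determinant $\delta$.

By \cite{NS}, stable bundles are those given by irreducible projective unitary representations, so $\mathcal M\to S$ is topologically locally trivial. The variety $M$ has a projective compactification with boundary of codimension at least two. The non-stable bundles also have codimension at least two in the stack of all bundles with determinant $\delta$. Hence, by \cite{AB}, $H^2(M,\R)$ has dimension one. It is spanned by the symplectic form $\Omega(\alpha,\beta)=\int_C\operatorname{tr}(\alpha\wedge\beta)$, which is monodromy invariant.

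Suppose that a component $Z\subset\mathcal M\times_S\mathcal J$ of the locus $h^0\ge13$ dominates $\mathcal M$, with general fibre of dimension $c$. Its cohomology class defines a morphism of local systems on $S$,
\[
\Phi:H^{2c+2}(J,\R)\to H^2(M,\R)=\R\,\Omega,\qquad\Phi(\beta)={\rm pr}_{M*}([Z]\cup\beta).
\]
We evaluate $\Phi$ on a test cycle. Its construction uses a differential argument in the style of Buium \cite{Bu}.

\begin{claim}\label{cl:six}
Let $C_0$ have genus two and simple Jacobian, and let $a_0,\dots,a_6$ be distinct integers. Only finitely many $\alpha\in\Pic^0(C_0)$ admit an $L\in\Pic^1(C_0)$ such that all $L\otimes\alpha^{a_i}$ are effective.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:six}]
Write $C_0$ as $y^2=F(1,x)$, with $F$ a binary sextic. Use the integrals of $dx/y$ and $x\,dx/y$ as coordinates on the Jacobian. Any arc $f=(f_0,f_1)$ in $C_0\subset\Pic^1(C_0)$ satisfies
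\[
(f_0'f_1''-f_1'f_0'')^2=F(f_0',f_1').
\]
If the claim fails, there is an algebraic curve of pairs $(L,\alpha)$ on which $\alpha$ is not constant. Substitute $f=L+a\alpha$. We get an equation of degree at most six in $a$, with seven roots. So its top coefficient $F(\alpha')$ vanishes, and $\alpha'$ has constant direction. Then $\alpha$ describes a translate of an elliptic curve, a contradiction.
\end{proof}

\begin{claim}\label{cl:zero}
If $\theta$ is the principal polarization of $J$, then $\Phi(\theta^{c+1})=0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:zero}]
Choose integers $y_1,\dots,y_r$ of sum zero such that the numbers $\sum\mu_ay_a$ are distinct for distinct monomials of $V$. On $C_0$ as above put $E_0=\bigoplus\alpha^{y_a}$. By Claim \ref{cl:six}, there is a smooth complete curve $P\subset\Pic^0(C_0)$ such that $h^0(\V_0\otimes L)\le6$ for all $\alpha\in P$ and $L\in\Pic^1(C_0)$.

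Attach to $C_0$ six tails with general unitary eigenbases. Attach also an elliptic curve $C_7$ with a polystable bundle of degree $d$, and choose $L_7^0$ so that $\V_7\otimes L_7^0$ has degree zero and no sections. We use weights zero and projectively flat unitary frames, those on $C_0$ being parallel along a fixed tree. The bundles $E_\ep$ are given by irreducible projective unitary representations, and their determinant does not depend on $\alpha$. We get a smooth map $P\to M$. The pull-back of $\Omega$ is a non-zero multiple of the polarization of $\Pic^0(C_0)$, so $\int_P\Omega\ne0$.

Let $T\subset J$ be the real subtorus on which the character of $L_\ep$ is trivial on $H_1(C_7,\Z)$. For small $\ep$, the image of $P\times T$ misses $Z$. Otherwise we could impose the six conditions of Remark \ref{rem:comb} and keep seven sections, orthonormal for $\|\cdot\|_0$. Their limits would have poles on $C_1,\dots,C_7$. So on $C_0$ they would be seven independent regular sections of $\W$, against the choice of $P$.

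Write $\theta=\sum_{i=1}^9\theta_i$, with one term for each handle of $C_\ep$, and with $\theta_1$ corresponding to $C_7$. Then $T$ is Poincar\'e dual to $\theta_1$. So $\int_P\Phi(\theta_1\theta^c)=0$, whence $\Phi(\theta_1\theta^c)=0$. The symplectic group permutes the $\theta_i$ and preserves $\Phi$. The claim follows.
\end{proof}

Fix a general $(C,\delta)$. Each component $Z'$ of the fibre of $Z$ dominates $M$ with relative dimension $c$. Suppose the image of $Z'$ in $J$ had dimension greater than $c$. Cutting with $c$ general members of $|3\theta|$ would give a generically finite cover of $M$, with a non-constant map to $J$. One more general member would push forward to a non-zero effective divisor on $M$. Such a divisor has positive degree on a general complete intersection curve in $M$, contradicting Claim \ref{cl:zero}.

So $Z'=M\times Y$ for some $Y\subset J$. By semicontinuity and the properness of $\mathcal J\to S$, we conclude:
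\begin{equation}\label{eq:const}
\begin{gathered}\text{for every $(C,\delta)$ there is an $L$ such that}\\ h^0(\Sym^nE\otimes L)\ge13\ \text{ for all $E$ with }\det E=\delta.\end{gathered}
\end{equation}

To contradict this, take a comb with elliptic backbone and eight tails $(\Lambda_i,H_i)$, where the invariants $g_2(\Lambda_i)$ are distinct. Put $E_0=F\otimes\bigoplus M_j$, where $F$ is stable of slope $d/r$ and the $M_j$ are flat unitary line bundles with trivial product. On $C_0$ use translates of a linear coordinate. Choose the frames and the trivializations of $L_0^0$ so that they induce one flat frame of $\W$ on a period parallelogram containing the discs.

The determinant of $E_\ep$ does not depend on the $M_j$ or on the $H_i$. So \eqref{eq:const} gives line bundles $L_\ep$, and limits $L_0$ and $P_{z_i}$, which do not depend on them either. Now choose the $M_j$ general. Let $U=H^0(\W)$, which is a space of flat sections. We view it in $V$, with orthogonal projection $\Pi$.

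By the generality of the $M_j$, the elements of $U$ have the same degree in each block of variables $F\otimes M_j$. Averaging an element $H\in\mathfrak{sl}_r$ under the monodromy of $E_0$ gives a traceless matrix which is scalar on each block, and so kills $U$. Hence
\begin{equation}\label{eq:lin}
\Pi H\Pi=0\quad\text{for all }H\in\mathfrak{sl}_r.
\end{equation}
The monodromy consists of monomial matrices. So $U$ has a basis of vectors supported on distinct orbits of monomials, and each of these orbits contains a multiple of $x_1$.

We allow any $H_i$ such that $z_i+\lambda_\mu\in\Lambda_i$ only if $z_i=\lambda_\mu=0$. In this exceptional case we let $\zeta_i(z_i+H_i)$ be zero on the kernel of $H_i$ in $V$.

\begin{claim}\label{cl:eigen}
The operator $Q=\sum_i\Pi\,\zeta_i(z_i+H_i)\,\Pi$ on $U$ has an eigenvalue $y$ which is independent of the $H_i$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:eigen}]
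Choose $s_\ep$ satisfying the eight conditions of Remark \ref{rem:comb}, with $\|s_\ep\|_0=1$. Then $s_0\in U$ is a non-zero constant. Near $p_i$ write $s_\ep=\sum a_{j}t^j$ in the flat frame of $\W$. On the tail, the coefficient of $1/t'$ is $\ep a_0$ and the constant term is $a_{-1}$. So $s_\ep/\ep$ converges there to a section with a simple pole of residue $s_0$. By \eqref{eq:zeta},
\[
a_{-1}/\ep\longrightarrow(\zeta_i-\eta_i)(z_i+H_i)\,s_0 .
\]
The additive function $\eta_i$ contributes a constant plus an element of $\mathfrak{sl}_r$, to which \eqref{eq:lin} applies.

Let $\omega_1,\omega_2$ be the periods of $C_0$. The function $\Pi s_\ep$ has unitary multipliers $m_1,m_2\to1$, which depend only on $L_\ep$. Put $c_\ep=(m_1-1)\omega_2-(m_2-1)\omega_1$. Since $\omega_1/\omega_2$ is not real, $|c_\ep|$ is comparable to $|m_1-1|+|m_2-1|$. Integrating around the parallelogram, we find that the sum of the eight vectors $2\pi i\,\Pi a_{-1}$ is $c_\ep(s_0+o(1))$. So $Qs_0=ys_0$, with $y=\sum\eta_i(z_i)+\lim c_\ep/(2\pi i\ep)$. A subsequence along which this limit exists in $\Pp^1$ can be chosen before the $H_i$.
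\end{proof}

We now let some of the $H_i$ be of the size of a small parameter $\kappa$, and take the others diagonal and fixed. We will arrange that
\begin{equation}\label{eq:Q}
Q=Q_0+b\,\kappa^jR+o(\kappa^j),\qquad b\ne0,\quad j\in\{2,3\},
\end{equation}
with $R$ positive definite on $U$. The operator $Q_0$ is diagonal in the above orthogonal basis of $U$. So the compression of $R$ to $\ker(Q_0-y)$ is invertible, and $Q-y$ is invertible for small $\kappa\neq0$. This contradicts Claim \ref{cl:eigen}. Linear terms never appear in \eqref{eq:Q}, by \eqref{eq:lin}.

If $2z_i\notin\Lambda_i$ for some $i$, then $\zeta_i''(z_i)\ne0$. Take $H_i=\kappa H$ with $H$ general hermitian. The kernel of $H$ in $V$ is at most a line, and it meets $U\ne V$ trivially because $V$ is irreducible. So \eqref{eq:Q} holds with $R=\Pi H^2\Pi$.

Otherwise each $z_i$ is a half-period or zero. A half-period gives the function $\zeta_i(z_i+H)$. Two zeros give the function $\zeta_i(H)+\zeta_{i'}(-H)$. Both are holomorphic near $H=0$, with no quadratic term and a non-zero cubic term; in the second case we use $g_2(\Lambda_i)\ne g_2(\Lambda_{i'})$. By continuity, Claim \ref{cl:eigen} holds for all small arguments $H$ of these functions. The eight tails provide at least four of them, with independent arguments.

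Put $e_{ab}=x_a\partial/\partial x_b$. Since $r\ge3$, we may take as arguments suitable multiples of $\kappa(e_{12}\pm e_{23}\pm e_{31})$, and use
\[
\sum_{\alpha,\beta=\pm1}\alpha\beta\,(e_{12}+\alpha e_{23}+\beta e_{31})^3=4\Sigma .
\]
Here $\Sigma$ is the sum of the six products of $e_{12},e_{23},e_{31}$. It multiplies each monomial by a non-negative integer, which is positive for the multiples of $x_1$. So \eqref{eq:Q} holds with $R=\Pi\Sigma\Pi$. This ends the proof of the theorem.
\end{proof}

\section{Properties of the scheme of multisecant divisors}\label{S:main}

\begin{theorem}\label{thm:main}
Let $g\ge2$, $r\ge2$ and $d$ be integers, and let $X=\Pp(E)$ be very general. Let $n\ge1$ and $e$ be arbitrary. Assume one of the following:
\[
{\rm(a)}\ g\ge50;\qquad{\rm(b)}\ \rho\ne g-1;\qquad{\rm(c)}\ r=2\ \text{ or }\ r\mid d .
\]
Then $\Div_X^{n,e}$ is empty if $\rho<0$, smooth of dimension $\rho$ if $\rho\ge0$, and irreducible if $\rho>0$.
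\end{theorem}

Fix a backbone $(C_0,E_0)$, put $X_0=\Pp(E_0)$, and let $\W$ vary among the twists of $\V_0$ with Euler characteristic $\chi$. Let $I,J$ be disjoint sets of points of $C_0$, with a vector $v_p\in V$ for each $p\in I$ and a covector $\xi_p\in V^\vee$ for each $p\in J$. Let $\F(I,J)$ be the projective variety of pairs $(\W,[s])$ such that
\begin{itemize}
\item $s$ is regular except for simple poles at the $p\in I$, with residues in $\C v_p$;
\item $\xi_p(Ds)$ vanishes at $p$, for all $p\in J$ and all local sections $D$ of $\mathcal D$.
\end{itemize}
Define $\F^\vee(J,I)$ in the same way for $K_{C_0}\otimes\W^\vee$, exchanging the roles of $I$ and $J$.

\begin{definition}
The backbone has \emph{bounds} $(a,a^\vee)$ if
\[
\dim\F(I,\emptyset)\le a+|I|,\qquad\dim\F^\vee(J,\emptyset)\le a^\vee+|J|
\]
whenever the points are general and the $v_p,\xi_p$ are general $n$-th powers.
\end{definition}

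\begin{lemma}\label{lem:double}
Suppose the backbone has bounds $(a,a^\vee)$. Let the points be general, and let each $v_p,\xi_p$ be general in some non-zero $GL_r$-orbit. Then
\[
\dim\F(I,J)\le a+|I|-2|J|,\qquad\dim\F^\vee(J,I)\le a^\vee+|J|-2|I|.
\]
\end{lemma}
\begin{proof}
By symmetry we treat only $\F(I,J)$. Every orbit closure in $\Pp V$ contains the $n$-th powers. So by semicontinuity we may assume that $v_p=\ell_p^n$, and that $\xi_p$ is the evaluation at a general point of $X_0$. Then $\F(I,\emptyset)$ is the family of all divisors in a numerical class which, for each $p\in I$, either contain the fibre over $p$ or cut on it a multiple of the hyperplane $\ell_p$. The subfamily $\F(I,J)$ consists of those which are singular at $|J|$ general points.

Take a component of the corresponding incidence variety which dominates $X_0^{|J|}$, with fibres of dimension $f$. Write its general divisor as $2B+R$, with $R$ reduced. Let $B$ and $R$ move in irreducible families of dimensions $\beta$ and $\gamma$. Suppose $j$ of the points lie on $B$. These points are general, so $\beta\ge j$. The other points lie on the singular locus of $R$, which has codimension at least two in $X_0$. Hence
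\[
f\le\beta+\gamma-j-2(|J|-j)\le2\beta+\gamma-2|J|.
\]
For each $p\in I$, either all $B$ contain the fibre, or all $R$ do, or the general $B$ and $R$ cut multiples of $\ell_p$. So all sums $B_1+B_2+R$, with the three terms varying independently, belong to $\F(I,\emptyset)$. Addition of divisors has finite fibres, so $2\beta+\gamma\le a+|I|$.
\end{proof}

\begin{proposition}\label{prop:tails}
Suppose the backbone has bounds $(a,a^\vee)$. If more than $a+a^\vee$ general tails are attached at general points, then $(C_\ep,E_\ep)$ has no obstructed pair for small $\ep$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lem:limit} gives limits $s_i,\sigma_i$ with $\langle Ds_i,\sigma_i\rangle=0$ on every piece. Let $I$ and $J$ be the sets of poles of $s_0$ and $\sigma_0$. On a tail, $s_i$ and $\sigma_i$ cannot both be regular, since then $\langle s_i,\sigma_i\rangle\ne0$. So $I$ and $J$ are disjoint, by Remark \ref{rem:comb}. The residues are eigenvectors of the $H_i$, so they are general in their orbits, and there are finitely many choices for them.

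Taking residues of $\langle Ds_0,\sigma_0\rangle$ and $\langle s_0,D\sigma_0\rangle$, we get
\[
(s_0,\sigma_0)\in\F(I,J)\times\F^\vee(J,I).
\]
By Lemma \ref{lem:double}, this variety has dimension at most $a+a^\vee-|I|-|J|$. It does not depend on the remaining tails. So it suffices to show that each of these lowers the dimension. For this we find an algebraic condition on $(s_0,\sigma_0)$ and on the tail which, for any fixed $(s_0,\sigma_0)$, fails for a general tail at a general point.

Let $p_i\notin I\cup J$. Let $c_\mu$ be the product of the $\mu$-th coordinates of $s_0(p_i)$ and $\sigma_0(p_i)$ in the eigenbasis of $H_i$. Since $V$ is irreducible, all $c_\mu$ are non-zero for a general point and a general eigenbasis. Assume this is so. If $z_i+\lambda_\mu\in\Lambda$ for some $\mu$, the $\mu$-th coordinates on the tail cannot have a single simple pole. By Remark \ref{rem:comb}, both $s_i$ and $\sigma_i$ would then be regular, which is excluded. So both have simple poles, and their coordinates are given by \eqref{eq:zeta}. Letting $D$ run over the matrices commuting with $H_i$, we obtain the identity of vectors
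\[
\sum_\mu c_\mu\big(\wp(t)-\wp(z_i+\lambda_\mu)\big)\,\mu=0 .
\]
That is, $\sum c_\mu\mu=0$, and $z_i$ is a zero of $\sum c_\mu\wp(z+\lambda_\mu)\mu$.

For fixed $c_\mu$, the existence of such a zero is a closed condition on the curve and on the eigenvalues. To see that it can fail, take $\Lambda=\Z+iT\Z$ and $\lambda_\mu=iTy_\mu$, with the $y_\mu$ real and distinct modulo $\Z$, and let $T\to\infty$. Up to an additive constant, which does not matter here,
\[
\wp(z)=\sum_{j\in\Z}\pi^2/\sin^2\pi(z+ijT).
\]
Substitute this in our sum. Uniformly in $z$, all terms are negligible compared with the larger of the two whose poles are next above and next below $z$. These two belong to different, hence linearly independent, vectors $\mu$. So the sum has no zero.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $C_0$ be elliptic, and let $E_0$ be polystable with non-trivial projective monodromy. If $\chi\ne0$, this backbone has bounds $(\chi,-\chi)$.
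\end{lemma}
\begin{proof}
By duality we may assume $\chi>0$. Then $h^1(\W)=0$, so $\dim\F(I,\emptyset)=\chi+|I|$.

We first show that a general divisor in our class is irreducible. A divisor in $|\Oc(m)\otimes\pi^*L|$ has \emph{slope} $md/r+\deg L$. Slopes are additive, and non-negative by semistability. For a slope $\varsigma>0$ these divisors form an irreducible family $Y(m,\varsigma)$, of dimension $\varsigma\cdot\operatorname{rk}\Sym^mE_0$. Hence sums of two divisors of positive slope do not fill our family $Y(n,\varsigma)$. So its general member is $D_1+D_2$, with $D_1$ prime of slope $\varsigma$, and $D_2$ of slope zero and of some degree $m$ on the fibres.

Suppose $m>0$. The effective classes of slope zero and degree $m$ correspond to the distinct line bundles in the decomposition of $\Sym^mE_0$. There are finitely many, so $Y(n,\varsigma)=Y(n-m,\varsigma)+|D_2|$. There are at least two, since the projective monodromy is not trivial. Take $D_2'$ in another one. Then $D_1+D_2'\in Y(n,\varsigma)$ contains no member of $|D_2|$, a contradiction. So $D_2=0$.

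Put $j=\chi-1$. By flatness, the variety of our divisors with $j$ points on them is irreducible, of dimension $\chi+j(r-1)=jr+1$. Consider the proper closed subset where the points impose dependent conditions on $H^0(\W)$. Its fibres over $X_0^j$ contain pencils, so it cannot dominate $X_0^j$. Thus $\chi-1$ general points impose independent conditions on $H^0(\W)$ for \emph{every} $\W$.

Finally, the sections defining $\F^\vee(J,\emptyset)$ correspond, by taking residues, to the linear relations among the $\xi_p$ on $H^0(\W)$. There are none if $|J|<\chi$. Otherwise they form a space of dimension $|J|-\chi$ for general $\W$, and at most $|J|-\chi+1$ for all $\W$. So $\dim\F^\vee(J,\emptyset)\le|J|-\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $(n,e)$. The case $r=2$ is contained in Theorem \ref{thm:petri}. In the other cases, by Lemmas \ref{lem:FL} and \ref{lem:sard} and Proposition \ref{prop:tails}, it suffices to find a backbone of degree $d$ and genus $g_0$ with bounds satisfying $g-g_0>a+a^\vee$.

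If $\rho\ne g-1$, i.e.\ $\chi\ne0$, use Lemma \ref{lem:ell}. If $\chi=0$ and $r\mid d$, take a general sum of line bundles of equal degree on an elliptic curve. Then $\W$ is separated, and the bounds are $(0,0)$.

If $\chi=0$ and $r\ge3$, take the backbone of genus $9$ given by Theorem \ref{thm:twelve}. Since $h^0(\W)=h^1(\W)\le12$ for all $\W$, it has bounds $(20,20)$. So $g\ge50$ suffices.
\end{proof}

\begin{remark}\label{rem:open}
For $r=2$ and $n=1$, the scheme $\Div_X^{1,e}$ parametrizes the unisecants of degree $m=d+e$, and $\rho=2m-d-g+1$, as in \cite[Theorem 6.9]{CCFM}.

The assumption $g\ge2$ cannot be dropped. On the elliptic ruled surface of a stable bundle of degree $1$, the system $|-2K_X|$ is a pencil, although $\rho=0$. We have no reason to think that $50$ is sharp. Our proof leaves open exactly the classes with $\rho=g-1$, when $r\ge3$, $r\nmid d$ and $2\le g\le49$. Such classes occur only if $r\mid nd$, and there is one for each such $n$. We also do not know whether Theorem \ref{thm:petri} holds for $r\ge3$ and $r\nmid d$.
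\end{remark}

\section{Some enumerative results}\label{S:enum}

For $N=2$, the next statement gives the numbers of \cite[\S\,7]{CCFM}, the first of which is due to C.~Segre. The class computation is standard (cf.\ \cite{Gh2}). Theorem \ref{thm:main} makes it enumerative.

\begin{proposition}
Let $X$, $n$ and $e$ be as in Theorem \ref{thm:main}, and let $N=\binom{n+r-1}{n}$. If $\rho=0$, then $\Div_X^{n,e}$ consists of $N^g$ distinct divisors. If $\rho=1$, it is a smooth irreducible curve of genus $N^g(g-1)+1$.
\end{proposition}
\begin{proof}
By the Grothendieck--Riemann--Roch theorem, $\operatorname{ch}(\mathcal A-\mathcal B)=\chi-N\theta$. Let $h$ be the hyperplane class of the bundle of lines in $\mathcal A$. The push-forward of $h^j\cap[\Div_X^{n,e}]$ to $\Pic^e(C)$ is $(N\theta)^{g-\rho+j}/(g-\rho+j)!$. For $\rho=0$ this gives $N^g$ points.

For $\rho=1$ it gives $\deg h=N^g$ and $\deg\theta=gN^{g-1}$. The tangent bundle has class $\chi h-N\theta$, with $\chi=2-g$. So its degree is $(2-2g)N^g$.
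\end{proof}

\end{document}
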